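\documentclass[11pt]{amsart}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.15in]{geometry}
\usepackage{hyperref}

\numberwithin{equation}{section}
\newtheorem{atheo}{Theorem}
\renewcommand{\theatheo}{\Alph{atheo}}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}[lemma]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[lemma]{Remark}

\newcommand{\PP}{\mathbb P}
\newcommand{\EE}{\mathbb E}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\N}{\mathbb N}
\newcommand{\cE}{\mathcal E}
\newcommand{\cN}{\mathcal N}
\newcommand{\cO}{\mathcal O}
\newcommand{\cT}{\mathcal T}
\newcommand{\cW}{\mathcal W}
\newcommand{\ind}{\mathbf 1}
\newcommand{\ii}{\mathrm i}
\newcommand{\floor}[1]{\lfloor #1\rfloor}

\title[Random walk excursions with prescribed area]{A short proof of the limit theorem for random walk excursions with prescribed area}
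\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{60G50 (primary), 60F17 (secondary)}

\begin{document}

\begin{abstract}
We give a short proof of the functional central limit theorem of Carmona and P\'etr\'elis for a positive random walk excursion with prescribed area. The increments need only be integer-valued, centered and of finite variance. This removes the assumptions on the third and fourth moments, as those authors expected. The proof lifts the positivity constraint on a single time window. One elementary inequality controls both this operation and the excursions of atypical length.
\end{abstract}

\maketitle

\section{Introduction and main results}

Throughout, $\N=\{1,2,\dots\}$ and $(X_i)_{i\ge1}$ are IID integer-valued random variables with mean $0$ and variance $\sigma^2\in(0,\infty)$. The random walk, its area and the length of its positive excursion are
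\[
S_n:=\sum_{i=1}^nX_i,\qquad A_n:=\sum_{i=1}^nS_i,\qquad \tau:=\inf\{n\ge1: S_n\le0\},
\]
with $S_0=A_0=0$.

Conditioned on $\{\tau=n,\,S_n=0\}$ and rescaled diffusively, the walk converges to the standard Brownian excursion $e=(e_s)_{0\le s\le1}$, see \cite{CC,So}. The tail of the area of an excursion was studied in \cite{Vy}. Denisov, Kolb and Wachtel \cite{DKW} proved a local central limit theorem (LCLT) for the area given the length. Carmona and P\'etr\'elis \cite{CP} then found the scaling limit of the whole excursion given its area. They assume that $\EE X_1^4<\infty$ and $\EE X_1^3=0$, and they conjecture that a finite variance is enough. In this paper we give a shorter proof of their main theorem, and it uses the finite variance only.

The statement requires some notation. For $s\ge0$ let $\chi_s:=\inf\{n\ge1:A_n\ge s\}$. For a continuous positive excursion $w$, extended by $0$ after its lifetime $R_w$, put
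\[
A(w):=\int_0^{R_w}w(r)\,dr,\qquad \nu(w)(r):=A(w)^{-1/3}\,w\big(A(w)^{2/3}r\big).
\]
Thus $\nu(w)$ is the Brownian rescaling of $w$ that has unit area. Let $n_+$ be It\^o's measure of positive Brownian excursions. As in \cite{CP}, the \emph{Brownian excursion normalized by its area}, denoted by $\cE$, has the law of $\nu(w)$ under $n_+(\,\cdot\mid A\ge1)$. For $s\in[0,1]$, let $a_\cE(s)\in[0,R_\cE]$ be the time at which the area under $\cE$ reaches $s$.

\begin{atheo}\label{thm:A}
Let $L\to\infty$ through the integers for which $\PP(A_\tau=L,\,S_\tau=0)>0$. Under $\PP(\,\cdot\mid A_\tau=L,\,S_\tau=0)$, the following convergences in distribution hold jointly:
\begin{align}
\Big(\frac{S_{\floor{s\tau}}}{\sigma\sqrt\tau};\ 0\le s\le1\Big)&\ \Longrightarrow\ \Big(\frac{\cE_{sR_\cE}}{\sqrt{R_\cE}};\ 0\le s\le1\Big),\label{eq:A1}\\
\Big(\frac{S_{\chi_{sL}}}{(\sigma^2L)^{1/3}};\ 0\le s\le1\Big)&\ \Longrightarrow\ \big(\cE_{a_\cE(s)};\ 0\le s\le1\big),\label{eq:A2}\\
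\frac{\tau}{(L/\sigma)^{2/3}}&\ \Longrightarrow\ R_\cE.\label{eq:A3}
\end{align}
The first two take place in the Skorokhod space $D[0,1]$.
\end{atheo}

No aperiodicity is assumed, so the simple random walk is covered.

\begin{remark}
In \cite{CP} the denominator in \eqref{eq:A2} is printed as $\sigma L^{1/3}$, and the proof is written for $\sigma=1$. The correct power of $\sigma$ is $2/3$, as one sees by replacing $(X_i,L)$ with $(2X_i,2L)$. With the printed denominator, the limit is multiplied by $\sigma^{-1/3}$.
\end{remark}

The proof in \cite{CP} goes through finite-dimensional marginals. It uses a multidimensional form of the Davis--McDonald criterion \cite{DM}, gradient estimates and error rates in the LCLT, the smoothness of a joint Brownian density, and the invariance principle of \cite{CC}. Tightness is then proved separately. None of these ingredients is needed here. About conditioned random walks we use only two classical facts: the tail of $\tau$, and Bolthausen's convergence to the meander. The paper \cite{CP} also describes the limit by Bessel processes and gives two variants designed for a polymer model. We do not revisit these complements.

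Section~\ref{sec:sketch} sketches the argument and says where its ideas come from. Section~\ref{sec:tools} collects the limit theorems that we use. Theorem~\ref{thm:A} is proved in Section~\ref{sec:proof}, with the help of two short Brownian computations that are carried out in Section~\ref{sec:brown}.

\section{Sketch of the proof of Theorem \ref{thm:A}}\label{sec:sketch}

We test the whole rescaled path against a bounded Lipschitz functional.

\begin{enumerate}
\item \emph{One inequality.} Consider an event that depends on the first three quarters of an $n$-step path. Requiring also that the path ends like an excursion and has area exactly $L$ multiplies its probability by at most $Cn^{-5/2}$ (Lemma~\ref{lem:key}). Local error terms are thereby reduced to Doob's inequality and the tail of $\tau$.

\item \emph{One window.} On the middle $\delta n$ steps we drop the positivity constraint and, inside the functional, replace the path by its chord. By (1), the error is $O(\sqrt\delta\,n^{-3})$. What remains is two independent meanders joined by a free walk, to which the ordinary LCLT applies. Letting $\delta\to0$ gives a functional LCLT for the excursion (Proposition~\ref{prop:local}).

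\item \emph{Summation over the length.} By (1) again, an excursion has length $n$ and area $L$ with probability at most $C\min(n^{-3},L^{-2})$. Hence only lengths of order $L^{2/3}$ matter, and the sum over $n$ is a Riemann sum (Proposition~\ref{prop:sum}). The limit is the law of $e$ biased by $A(e)^{1/3}$, which is the law of $\cE$ rescaled to unit length.
\end{enumerate}

Relaxing positivity on a short window, so that the free LCLT can be used, is an idea of \cite{DKW}. In \cite{CP} it is applied next to each time of a finite-dimensional marginal. The proof of Lemma~\ref{lem:key} is the three-block argument familiar from ballot theorems (see \cite{ABR,Xu}), with the area added. Cutting an excursion into two meanders is also standard, and appears in \cite{CP,Xu}. The remark that a short excursion of large area must be high is used in \cite{Vy,CP}. Our simplification is to allow an arbitrary weight in the three-block bound. This is what makes it possible to handle path functionals with one window, and short excursions with two moments.

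\section{Three limit theorems for the random walk}\label{sec:tools}

The letters $c,C$ denote positive constants that depend only on the law of $X_1$ and may change from line to line. We write $\gamma_v$ for the centered Gaussian density of variance $v$. The space $C[0,1]$ carries the uniform norm $\|\cdot\|$, and $A(f):=\int_0^1f$ for $f\in C[0,1]$. Let $Y_n\in C[0,1]$ be the linear interpolation of the values $Y_n(j/n)=S_j/(\sigma\sqrt n)$. By the trapezoid rule,
\begin{equation}\label{eq:trap}
\sigma n^{3/2}\int_0^{j/n}Y_n(s)\,ds=A_j-\tfrac12S_j\qquad(0\le j\le n).
\end{equation}

Let $\tau'$ be the analogue of $\tau$ for the walk $-S$. There are constants $c_+,c_->0$ such that, as $k\to\infty$,
\begin{equation}\label{eq:tail}
\PP(\tau>k)\sim c_+k^{-1/2},\qquad \PP(\tau'>k)\sim c_-k^{-1/2},
\end{equation}
see \cite[Sections XII.7 and XVIII.5]{Fe}. Bolthausen's theorem \cite{Bo} gives\footnote{The conditioning in \cite{Bo} is $S_1,\dots,S_k\ge0$, and the strict version follows from it. Indeed, the meander is positive on $(0,1]$. So under that conditioning the last zero $j\le k$ is $o(k)$ in probability, and $S_{j+1},\dots,S_{j+k}>0$ with probability tending to one. Given $j$ and this event, the $k$ steps after time $j$ have law $\PP(\,\cdot\mid\tau>k)$. A time shift of size $o(k)$ does not change the limit.}
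\begin{equation}\label{eq:meander}
\text{under }\PP(\,\cdot\mid\tau>k),\quad Y_k\text{ converges in law in $C[0,1]$ to the Brownian meander.}
\end{equation}
Both results hold for every centered walk with finite positive variance, and so also for $-S$.

The third result is the LCLT for the unconditioned pair $(S_m,A_m)$. It is not new (compare \cite[Proposition 2.3]{CD} and \cite{DKW}), and we prove it for completeness. Let $h$ be the largest integer such that $X_1\in b+h\Z$ almost surely for some $b\in\Z$, and fix such a $b$. Then $(S_m,A_m)$ belongs to
\[
\Lambda_m:=\big(mb,\ \tfrac12m(m+1)b\big)+h\Z^2 .
\]

\begin{lemma}\label{lem:llt}
As $m\to\infty$, uniformly in $(y,a)\in\Lambda_m$,
\[
\PP(S_m=y,\,A_m=a)=h^2\,\gamma_{\sigma^2m}(y)\;\gamma_{\sigma^2m^3/12}\big(a-\tfrac{m+1}2\,y\big)+o(m^{-2}).
\]
In particular, $\PP(S_m=y,\,A_m=a)\le Cm^{-2}$ for all $m\in\N$ and $y,a\in\Z$.
\end{lemma}

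\begin{proof}
Put $\varphi(u):=\EE\exp(\ii uX_1/h)$, $d_j:=\frac{m+1}2-j$ and $z:=a-\frac{m+1}2y$. Note that $A_m-\frac{m+1}2S_m=\sum_{j=1}^md_jX_j$. In the Fourier inversion formula for $(S_m,A_m)$, periodicity allows us to shift the first variable $u$ by $-\frac{m+1}2v$. The probability then equals
\[
\frac1{4\pi^2}\int_{[-\pi,\pi]^2}\exp\big(-\ii(uy+vz)/h\big)\,\Phi_m(u,v)\,du\,dv,
\qquad \Phi_m(u,v):=\prod_{j=1}^m\varphi(u+d_jv).
\]
The function $|\varphi|$ is $2\pi$-periodic, has a nondegenerate maximum at $0$, and is smaller than $1$ outside $2\pi\Z$ because $h$ is maximal. Hence $|\varphi(u)|\le\exp(-c(1-\cos u))$ for all $u\in\R$.

If $4/m\le|v|\le\pi$, then $|\sum_j\cos(u+d_jv)|\le1/|\sin(v/2)|\le\pi m/4$, so $|\Phi_m(u,v)|\le\exp(-cm)$. This region contributes $o(m^{-2})$.

If $|v|\le4/m$ and $|u|\le\pi$, then $|u+d_jv|\le\pi+2<2\pi$, so $1-\cos(u+d_jv)\ge c(u+d_jv)^2$. Since $\sum_jd_j=0$ and $\sum_jd_j^2=(m^3-m)/12$, we get $|\Phi_m(u,v)|\le\exp(-c(mu^2+m^3v^2))$ for $m\ge2$. Now substitute $u=h\xi/(\sigma m^{1/2})$ and $v=h\eta/(\sigma m^{3/2})$. The second-order expansion of $\varphi$ gives $\Phi_m\to\exp(-\xi^2/2-\eta^2/24)$ pointwise. By dominated convergence this also holds in $L^1(d\xi\,d\eta)$, which proves the estimate uniformly in $(y,z)$.
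\end{proof}

\section{Proof of Theorem \ref{thm:A}}\label{sec:proof}

We begin by prescribing both the length and the area. Set
\[
\cO_{n,L}:=\{\tau=n,\ S_n=0,\ A_n=L\},\qquad \kappa:=\sqrt{\pi/2}\;c_+c_-h^2/\sigma^2 .
\]
In the next two statements, $F:C[0,1]\to\R$ is any bounded Lipschitz function.

\begin{proposition}\label{prop:local}
The signed measure $\EE[F(e);\,A(e)\in d\alpha]$ has a continuous density $\phi_F$ on $\R$. As $n\to\infty$, uniformly in the integers $L$ such that $(0,L)\in\Lambda_n$,
\[
n^3\,\EE[F(Y_n);\,\cO_{n,L}]=\kappa\,\phi_F\Big(\frac L{\sigma n^{3/2}}\Big)+o(1).
\]
\end{proposition}

We then sum over the length. The set $\cN_L:=\{n\in\N:(0,L)\in\Lambda_n\}$ is $2h$-periodic and depends only on $L$ modulo $h$. Let $\rho_L$ be its density in $\N$. If $\PP(A_\tau=L,\,S_\tau=0)>0$, then $\cN_L$ is not empty, and so $\rho_L\ge1/(2h)$.

\begin{proposition}\label{prop:sum}
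As $L\to\infty$,
\[
(L/\sigma)^{4/3}\,\EE[F(Y_\tau);\,A_\tau=L,\,S_\tau=0]=\tfrac23\,\kappa\,\rho_L\,\EE\big[F(e)A(e)^{1/3}\big]+o(1).
\]
\end{proposition}

In both proofs we may assume that $|F|\le1$ and that $F$ is $1$-Lipschitz. Theorem~\ref{thm:A} is deduced from Proposition~\ref{prop:sum} in Section~\ref{sec:end}.

\subsection{Useful bounds}

Consider a block of increments $X_{j+1},\dots,X_{j+m}$ with $j+m\le n$. Let $\widetilde S_i:=S_{j+i}-S_j$ and $\widetilde A_m:=\sum_{i=1}^m\widetilde S_i$. Then
\begin{equation}\label{eq:block}
(S_n,A_n)=\big(\widetilde S_m,\ \widetilde A_m+(n-j-m)\widetilde S_m\big)+V,
\end{equation}
where $V\in\Z^2$ depends only on the increments outside the block. Given those increments, prescribing $(S_n,A_n)$ is therefore the same as prescribing $(\widetilde S_m,\widetilde A_m)$.

The reversed walk $(S_{n-i}-S_n)_{0\le i\le n}$ is distributed as $(-S_i)_{0\le i\le n}$. So the event
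\[
\cT_{n,k}:=\{S_{n-i}>S_n\text{ for }1\le i\le k\},
\]
which depends only on the last $k$ increments, has probability $\PP(\tau'>k)$.

\begin{lemma}\label{lem:key}
Let $n\in\N$ and $L\in\Z$, and let $H\ge0$ be a function of $(X_i)_{i\le3n/4}$. Then
\[
\EE\big[H;\ \cT_{n,\floor{n/8}},\ S_n=0,\ A_n=L\big]\le Cn^{-5/2}\,\EE[H].
\]
\end{lemma}

\begin{proof}
Condition on all the increments except those with $\floor{3n/4}<i\le n-\floor{n/8}$. This block has length at least $n/8$. By \eqref{eq:block} and Lemma~\ref{lem:llt}, the conditional probability of $\{S_n=0,\,A_n=L\}$ is at most $Cn^{-2}$. The event $\cT_{n,\floor{n/8}}$ is independent of $H$, and its probability is at most $Cn^{-1/2}$ by \eqref{eq:tail}.
\end{proof}

\begin{lemma}\label{lem:dom}
For all $n,L\in\N$ we have $\PP(\cO_{n,L})\le C\min(n^{-3},L^{-2})$.
\end{lemma}

\begin{proof}
Let $j:=\floor{n/2}$. Lemma~\ref{lem:key} with $H=\ind_{\{\tau>j\}}$ gives the bound $Cn^{-3}$.

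On $\cO_{n,L}$ there is an $i\le n$ with $S_i\ge L/n$, and either $i\le j$ or $n-i\le j$. Time reversal turns the second case into the first one for the walk $-S$, so it is enough to treat the first. Let $H$ be the indicator of $\{\max_{i\le j}S_{i\wedge\tau}\ge L/n\}$. Doob's inequality for the martingale $(S_{i\wedge\tau})_i$ and \eqref{eq:tail} give
\[
\EE[H]\le\frac{n^2}{L^2}\,\EE\big[S_{j\wedge\tau}^2\big]
=\frac{\sigma^2n^2}{L^2}\sum_{i=0}^{j-1}\PP(\tau>i)\le\frac{Cn^{5/2}}{L^2}.
\]
Lemma~\ref{lem:key} now gives the bound $CL^{-2}$.
\end{proof}

\subsection{Proof of Proposition \ref{prop:local}}

Fix $\delta\in(0,1/4)$ and set $t:=(1-\delta)/2$, $k:=\floor{tn}$ and $m:=n-2k$. We take $n$ so large that $k\ge n/4$. The \emph{window} is the block $X_{k+1},\dots,X_{k+m}$, and $\widetilde S,\widetilde A$ refer to this block from now on.

Let $W_n\in C[0,1]$ be equal to $Y_n$ on $[0,k/n]$, equal to $Y_n-Y_n(1)$ on $[1-k/n,1]$, and affine in between. Let $\cW_n:=\{\tau>k\}\cap\cT_{n,k}$. Neither $W_n$ nor $\cW_n$ depends on the increments in the window. We compare
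\[
U(n,L):=\EE[F(Y_n);\,\cO_{n,L}]\quad\text{with}\quad U_\delta(n,L):=\EE[F(W_n);\,\cW_n,\,S_n=0,\,A_n=L].
\]

\subsubsection*{Step 1: removing the constraint in the window}
We have $\cO_{n,L}\subset\cW_n$. On $\cW_n\cap\{S_n=0\}$, either $\tau=n$ or $k<\tau\le n-k$. On the same event, $W_n$ is obtained from $Y_n$ by replacing the piece over the window with its chord. Hence, on this event,
\[
\big|F(Y_n)\ind_{\{\tau=n\}}-F(W_n)\big|\le H:=\ind_{\{k<\tau\le n-k\}}+\ind_{\{\tau>k\}}\,\frac2{\sigma\sqrt n}\max_{i\le m}|\widetilde S_i| .
\]
By independence and Doob's inequality,
\[
\EE[H]\le\PP(\tau>k)-\PP(\tau>n-k)+4\sqrt{m/n}\;\PP(\tau>k).
\]
By \eqref{eq:tail}, $\sqrt n$ times the right-hand side tends to $c_+\big(t^{-1/2}-(1-t)^{-1/2}+4\sqrt{\delta/t}\,\big)\le C\sqrt\delta$. Since $H$ depends only on the first $n-k\le3n/4$ increments and $\cW_n\subset\cT_{n,\floor{n/8}}$, Lemma~\ref{lem:key} yields
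\begin{equation}\label{eq:step1}
\limsup_{n\to\infty}\ \sup_{L\in\Z}\ n^3\,|U(n,L)-U_\delta(n,L)|\le C\sqrt\delta .
\end{equation}

\subsubsection*{Step 2: integrating over the window}
Let $(0,L)\in\Lambda_n$, and set $\alpha:=L/(\sigma n^{3/2})$ and $\Delta_n:=W_n(1-k/n)-W_n(k/n)$. The signed area between the interpolated walk $\widetilde S$ and its chord is $\widetilde A_m-\frac{m+1}2\widetilde S_m$. So, by \eqref{eq:trap}, the event $\{S_n=0,\,A_n=L\}$ can be written as
\[
\widetilde S_m=\sigma\sqrt n\,\Delta_n,\qquad
\widetilde A_m-\tfrac{m+1}2\,\widetilde S_m=\sigma n^{3/2}\big(\alpha-A(W_n)\big).
\]
The value prescribed here for $(\widetilde S_m,\widetilde A_m)$ lies in $\Lambda_m$. Indeed, $(S_n,A_n)\equiv(0,L)$ modulo $h$ almost surely, so by \eqref{eq:block} the prescribed value is congruent to the actual one. We apply Lemma~\ref{lem:llt} to the window, conditionally on the other increments. Since $m/n\to\delta$, we obtain
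\begin{equation}\label{eq:window}
U_\delta(n,L)=\frac{h^2\,\PP(\cW_n)}{\sigma^2n^2}\Big(\EE\big[F(W_n)\,\gamma_\delta(\Delta_n)\,\gamma_{\delta^3/12}(\alpha-A(W_n))\,\big|\,\cW_n\big]+o(1)\Big),
\end{equation}
uniformly in $L$.

Let $M,M'$ be independent Brownian meanders of length $t$. Define $W\in C[0,1]$ by $W(s)=M_s$ and $W(1-s)=M'_s$ for $s\le t$, with $W$ affine on $[t,1-t]$. Define a finite measure $\mu_\delta$ on $C[0,1]$ by
\begin{equation}\label{eq:mu}
\int G\,d\mu_\delta:=\frac{\sqrt{2/\pi}}{t}\;\EE\big[G(W)\,\gamma_\delta(M'_t-M_t)\big],
\end{equation}
and a bounded continuous function on $\R$ by
\[
\phi_{F,\delta}(\alpha):=\int F(w)\,\gamma_{\delta^3/12}(\alpha-A(w))\,\mu_\delta(dw).
\]

The first $k$ and the last $k$ increments are independent, and they remain so given $\cW_n$. Thus $\PP(\cW_n)\sim c_+c_-/(tn)$ by \eqref{eq:tail}. By \eqref{eq:meander} for $S$ and for $-S$, the pair $(W_n,\Delta_n)$ given $\cW_n$ converges in law to $(W,M'_t-M_t)$. The function of this pair that appears in \eqref{eq:window} is bounded and Lipschitz, with constants that do not depend on $\alpha$. Its expectation therefore converges uniformly in $\alpha$. This gives $n^3U_\delta(n,L)=\kappa\,\phi_{F,\delta}(\alpha)+o(1)$ uniformly in $L$. Together with \eqref{eq:step1},
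\begin{equation}\label{eq:step2}
\limsup_{n\to\infty}\ \sup_{L:\,(0,L)\in\Lambda_n}\Big|\,n^3U(n,L)-\kappa\,\phi_{F,\delta}\Big(\frac L{\sigma n^{3/2}}\Big)\Big|\le C\sqrt\delta .
\end{equation}

\subsubsection*{Step 3: closing the window}
If $n$ is a multiple of $2h$, then $(0,L)\in\Lambda_n$ for every $L\in h\Z$. The corresponding points $L/(\sigma n^{3/2})$ form a grid in $\R$ whose mesh tends to $0$. As $U(n,L)$ does not depend on $\delta$, \eqref{eq:step2} implies
\[
\sup_\R|\phi_{F,\delta}-\phi_{F,\delta'}|\le C\big(\sqrt\delta+\sqrt{\delta'}\,\big).
\]
Hence $\phi_{F,\delta}$ converges uniformly, as $\delta\to0$, to a continuous function $\phi_F$. Letting $\delta\to0$ in \eqref{eq:step2} gives the asymptotics stated in the proposition.

It remains to identify $\phi_F$. By Lemma~\ref{lem:glue} below, $\mu_\delta$ converges weakly to the law of $e$. If $\psi$ is continuous with compact support, then $\psi*\gamma_{\delta^3/12}\to\psi$ uniformly, and so
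\[
\int_\R\psi\,\phi_F=\lim_{\delta\to0}\int F(w)\,(\psi*\gamma_{\delta^3/12})(A(w))\,\mu_\delta(dw)=\EE\big[F(e)\,\psi(A(e))\big].
\]
This completes the proof.\qed

\subsection{Proof of Proposition \ref{prop:sum}}

We may keep $L$ in a fixed class modulo $h$, so that $\cN_L=\cN$ and $\rho_L=\rho$ do not vary. With $N:=(L/\sigma)^{2/3}$, the quantity to be estimated is $N^2\sum_{n\in\cN}U(n,L)$.

Let $\varepsilon\in(0,1)$. By Lemma~\ref{lem:dom}, the terms with $n<\varepsilon N$ contribute at most $C\varepsilon N^3L^{-2}\le C\varepsilon$, and those with $n>N/\varepsilon$ contribute at most $C\varepsilon^2$. By Proposition~\ref{prop:local}, the remaining terms contribute
\[
\frac1N\sum_{n\in\cN\cap[\varepsilon N,\,N/\varepsilon]}\Big(\frac nN\Big)^{-3}\Big[\kappa\,\phi_F\Big(\Big(\frac nN\Big)^{-3/2}\Big)+o(1)\Big]
\ \longrightarrow\ \kappa\rho\int_\varepsilon^{1/\varepsilon}x^{-3}\phi_F(x^{-3/2})\,dx .
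\]
After the substitution $\alpha=x^{-3/2}$, this limit becomes
\[
\tfrac23\,\kappa\rho\;\EE\big[F(e)A(e)^{1/3};\ \varepsilon^{3/2}\le A(e)\le\varepsilon^{-3/2}\big].
\]
Since $A(e)$ is integrable, we conclude by letting $\varepsilon\to0$.\qed

\subsection{Time change and end of the proof of Theorem \ref{thm:A}}\label{sec:end}

Let $e^*$ be the excursion $e$ biased by the cube root of its area:
\begin{equation}\label{eq:estar}
\EE[G(e^*)]:=\frac{\EE[G(e)A(e)^{1/3}]}{\EE[A(e)^{1/3}]} .
\end{equation}
Divide the estimate of Proposition~\ref{prop:sum} by the same estimate for $F=1$, and recall that $\rho_L\ge1/(2h)$. This shows that under $\PP(\,\cdot\mid A_\tau=L,\,S_\tau=0)$ the path $Y_\tau$ converges in law to $e^*$ in $C[0,1]$.

By \eqref{eq:trap},
\begin{equation}\label{eq:Ltau}
L=\sigma\tau^{3/2}A(Y_\tau),
\end{equation}
so $L$ and $Y_\tau$ determine $\tau$ and the whole excursion. By Skorokhod's representation theorem we may assume that $\|Y_\tau-e^*\|\to0$ almost surely. By Lemma~\ref{lem:bias} below we may take $\cE=\nu(e^*)$. The function $g(u):=A(e^*)^{-1}\int_0^ue^*_s\,ds$ is a homeomorphism of $[0,1]$, because $e^*>0$ on $(0,1)$. The definition of $\nu$ gives
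\[
R_\cE=A(e^*)^{-2/3},\qquad \frac{\cE_{sR_\cE}}{\sqrt{R_\cE}}=e^*_s,\qquad \cE_{a_\cE(s)}=A(e^*)^{-1/3}\,e^*_{g^{-1}(s)} .
\]
We check that the three convergences hold almost surely, uniformly in $s$.

First, \eqref{eq:Ltau} gives \eqref{eq:A3}, and in particular $\tau\to\infty$. Next, the process in \eqref{eq:A1} is $Y_\tau(\floor{s\tau}/\tau)$, which converges uniformly to $e^*$.

Finally, let $\theta_L(s):=\chi_{sL}/\tau\in[0,1]$. For $j=\chi_{sL}$ we have $A_j-S_j\le sL\le A_j$. With \eqref{eq:trap} and \eqref{eq:Ltau}, this gives
\[
\Big|\int_0^{\theta_L(s)}Y_\tau(u)\,du-sA(Y_\tau)\Big|\le\frac{\|Y_\tau\|}{\tau}\longrightarrow0 .
\]
Thus $g(\theta_L(s))\to s$ uniformly, and hence $\theta_L\to g^{-1}$ uniformly. Using \eqref{eq:Ltau} once more,
\[
\frac{S_{\chi_{sL}}}{(\sigma^2L)^{1/3}}=A(Y_\tau)^{-1/3}\,Y_\tau(\theta_L(s))\longrightarrow A(e^*)^{-1/3}\,e^*_{g^{-1}(s)}
\]
uniformly in $s\in[0,1]$. This is \eqref{eq:A2}, and Theorem~\ref{thm:A} is proved.\qed

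\section{The Brownian excursion normalized by its length or area}\label{sec:brown}

We now prove the two Brownian lemmas used above.

\subsection{Gluing two meanders}

For $s,x,y>0$ put $\ell_s(x):=(x/s)\gamma_s(x)$ and $q_s(x,y):=\gamma_s(x-y)-\gamma_s(x+y)$. For times $0<s_1<\dots<s_d$ and $x\in(0,\infty)^d$ put
\[
Q(x):=\ell_{s_1}(x_1)\prod_{i=2}^dq_{s_i-s_{i-1}}(x_{i-1},x_i).
\]
We use the classical finite-dimensional laws of the excursion and of the meander (see \cite{DIM} and \cite[Chapter XII, Section 4]{RY}):
\begin{itemize}
\item if $s_d<1$, then $(e_{s_1},\dots,e_{s_d})$ has density $2\sqrt{2\pi}\,Q(x)\,\ell_{1-s_d}(x_d)$;
\item if $M$ is a meander of length $t=s_d$, then $(M_{s_1},\dots,M_{s_d})$ has density $\sqrt{2\pi t}\,Q(x)$.
\end{itemize}

\begin{lemma}\label{lem:glue}
As $\delta\to0$, the measure $\mu_\delta$ defined in \eqref{eq:mu} converges weakly to the law of $e$.
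\end{lemma}

\begin{proof}
Recall that $\delta=1-2t$ and $t\in(3/8,1/2)$. Since $q_s$ is symmetric, the two formulas above show that the law of $\big((e_s)_{s\le t},(e_{1-s})_{s\le t}\big)$ has density $t^{-1}\sqrt{2/\pi}\;q_\delta(M_t,M'_t)$ with respect to the law of $(M,M')$. Let $e^\delta$ be obtained from $e$ by replacing its piece over $[t,1-t]$ with the chord. The density $\sqrt{2\pi t}\,\ell_t$ of $M_t$ is bounded, uniformly in $\delta$. So, for every continuous $G$ with $|G|\le1$,
\[
\Big|\int G\,d\mu_\delta-\EE[G(e^\delta)]\Big|\le C\,\EE[\gamma_\delta(M_t+M'_t)]
\le C\int_0^\infty\!\!\int_0^\infty\gamma_\delta(x+y)\,dx\,dy\le C\sqrt\delta .
\]
The lemma follows, because $\|e^\delta-e\|\to0$ almost surely.
\end{proof}

\subsection{From unit length to unit area}

The last lemma is the path form of the absolute continuity relation in \cite[Section 8.2]{CP}.

\begin{lemma}\label{lem:bias}
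With $e^*$ as in \eqref{eq:estar}, the process $\nu(e^*)$ has the law of $\cE$.
\end{lemma}

\begin{proof}
By It\^o's description \cite[Chapter XII, Section 4]{RY}, $n_+$ is a constant multiple of the image of $r^{-3/2}dr\otimes\PP(e\in\cdot\,)$ under the map $(r,e)\mapsto w=\sqrt r\,e_{\cdot/r}$, where $r>0$. For this $w$ we have $\nu(w)=\nu(e)$ and $A(w)=r^{3/2}A(e)$. Hence, for measurable $G\ge0$, the integral $n_+(G\circ\nu;\,A\ge1)$ is a fixed multiple of
\[
\EE\Big[G(\nu(e))\int_{A(e)^{-2/3}}^\infty r^{-3/2}\,dr\Big]=2\,\EE\big[G(\nu(e))\,A(e)^{1/3}\big].
\]
Dividing by the same quantity for $G=1$ gives the result.
\end{proof}

\end{document}
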